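\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\n}{\{1,\ldots,n\}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Pythagorean powers of hypercubes without Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naor and Schechtman proved a sharp metric Kwapie\'n--Sch\"utt inequality for $L_1$-valued functions on $M_n(\F_2)$, and deduced that the $n$-fold Pythagorean power of the $n$-dimensional Hamming cube has $L_1$ distortion of order $\sqrt n$. We give a short combinatorial proof of their inequality, with the optimal constant $2/(1-(1-2/n)^n)$ for every even $n$. It uses neither an embedding into Hilbert space nor a Fourier expansion. Its one input is that the mean displacement of a function over a subspace is at most its mean displacement over any coset of that subspace. The factor $2$ in the constant comes from the triangle inequality, and $1-(1-2/n)^n$ is the probability that a random set of rows is nonempty.
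\end{abstract}

\maketitle

\section{Introduction}

Let $M_n(\F_2)$ be the vector space of $n$ by $n$ matrices over the field $\F_2=\{0,1\}$, with standard basis $\{e_{jk}\}_{j,k=1}^n$. Write $x_1,\ldots,x_n\in\{0,1\}^n\subseteq\R^n$ for the rows of a matrix $x$. For $p,q\in[1,\infty)$, the distance
$$
d_{p,q}(x,y)\eqdef\Big(\sum_{j=1}^n\|x_j-y_j\|_p^q\Big)^{\frac1q}
$$
turns $M_n(\F_2)$ into a metric space, denoted $\ell_q^n(\F_2^n,\|\cdot\|_p)$. The case $(p,q)=(1,2)$ is the Pythagorean power $\ell_2^n(\F_2^n)$ of the Hamming cube.

Below, $L_p$ is the real space $L_p(0,1)$. The $L_1$ distortion $c_1(X)$ of a metric space $(X,d_X)$ is the infimum of those $D\ge1$ for which some $f:X\to L_1$ satisfies $d_X(x,y)\le\|f(x)-f(y)\|_1\le Dd_X(x,y)$ for all $x,y\in X$. The symbol $\asymp$ means equality up to universal constant factors.

Kwapie\'n and Sch\"utt~\cite{KS89} showed that linear embeddings of $\ell_2^n(\ell_1^n)$ into $L_1$ have distortion at least a constant multiple of $\sqrt n$. Naor and Schechtman~\cite{NS16} showed that the same bound holds for arbitrary embeddings of the zero-one matrices alone.

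\begin{theorem}[Naor--Schechtman]\label{thm:pyth}
$c_1(\ell_2^n(\F_2^n))\asymp\sqrt n$ for $n\in\N$.
\end{theorem}

They derived this from their main result, which is Theorem~\ref{thm:main} below. The purpose of this note is to give a simpler proof of that result.

\subsection{The metric Kwapie\'n--Sch\"utt inequality}
Let $r_j\eqdef e_{j1}+\ldots+e_{jn}$, so that adding $r_j$ flips the whole of row $j$. In all expectations, $x\in M_n(\F_2)$ and $k_1,\ldots,k_n\in\n$ are independent and uniformly distributed. The invariant introduced in~\cite{NS16} compares flipping one whole row with flipping one random entry in each row.

\begin{definition}[KS space]
A metric space $(X,d_X)$ is a KS space with constant $C$ if
$$
\frac1n\sum_{j=1}^n\E\, d_X\big(f(x+r_j),f(x)\big)\le C\,\E\, d_X\Big(f\Big(x+\sum_{j=1}^ne_{jk_j}\Big),f(x)\Big)
$$
whenever $n$ is even and $f:M_n(\F_2)\to X$.
\end{definition}

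\begin{theorem}[Naor--Schechtman]\label{thm:main}
If $n\in\N$ is even and $f:M_n(\F_2)\to L_1$, then
\begin{equation}\label{eq:main}
\frac1n\sum_{j=1}^n\E\big\|f(x+r_j)-f(x)\big\|_1\le\frac{2}{1-\left(1-\frac2n\right)^n}\,\E\Big\|f\Big(x+\sum_{j=1}^ne_{jk_j}\Big)-f(x)\Big\|_1.
\end{equation}
The constant is optimal for each even $n$. Hence $L_1$ is a KS space, and its least KS constant is $2e^2/(e^2-1)$.
\end{theorem}

With sums in place of averages, the constant in~\eqref{eq:main} becomes the factor $2n/(n^n-(n-2)^n)$ of~\cite{NS16}. The last assertion of the theorem follows from the others, because $(1-2/n)^n$ is at most $e^{-2}$ and tends to $e^{-2}$.

The proof in~\cite{NS16} passes to Hilbert space by Schoenberg's theorem~\cite{Sch38}, expands the function in the Walsh basis, and evaluates both sides by Parseval's identity. It then compares the two resulting multipliers by means of a product formula and a monotonicity estimate. We know of no other proof of the sharp inequality. Recently Eskenazis and Gordin~\cite{EG26} obtained reverse inequalities in $L_p$ for $p\ge2$. Luo, Wang and Zhou~\cite{LWZ26}, drawing on the martingale method of~\cite{EMN19}, obtained a metric KS inequality in noncommutative $L_1$ spaces and a quadratic version in CAT(0) spaces. We have seen only the announcement of these last two results, which are not in the first version of~\cite{LWZ26}, so we do not compare their proofs with ours.

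Our proof groups the entries of each row into pairs. Once one knows which pair is hit in each row, $\sum_je_{jk_j}$ is uniformly distributed on a coset of a subspace. A counting identity (Lemma~\ref{lem:coset}) lets us replace this coset by the subspace itself. The same identity lets us merge all the pairs of a row into the single vector $r_j$, and the triangle inequality finishes the proof. There are no multipliers to compute or estimate. For indicator functions this is a direct combinatorial proof of the kind that Naor and Schechtman expected to exist; see Remark~\ref{rem:iso}.

The tools are classical, and our contribution is the way in which they are combined. Lemma~\ref{lem:coset} is the negative type inequality for $L_1$ (see~\cite{DL97}), in the form that Enflo~\cite{Enf69b} called generalized roundness, applied to two parallel cosets; we include its proof. The subadditivity that we deduce from it is an averaged form of Enflo's quadrilateral inequality~\cite{Enf69a}. Exchanging independent variables one at a time is Lindeberg's device. The way in which a factor $1-(1-1/m)^n$ arises from diminishing returns is familiar from submodular maximization~\cite{NWF78}.

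\subsection{Embeddings of $\ell_q^n(\F_2^n,\|\cdot\|_p)$ into $L_1$}
For completeness we recall from~\cite{NS16} how Theorem~\ref{thm:main} gives the following extension of Theorem~\ref{thm:pyth}.

\begin{theorem}[Naor--Schechtman]\label{thm:pq}
If $1\le p<q<\infty$ and $n\in\N$, then $c_1(\ell_q^n(\F_2^n,\|\cdot\|_p))\asymp n^{\frac1p-\frac1q}$.
\end{theorem}

The upper bound is in Section~\ref{sec:embeddings}. For the lower bound, let $n$ be even and suppose that $d_{p,q}(x,y)\le\|f(x)-f(y)\|_1\le Dd_{p,q}(x,y)$ for all $x,y\in M_n(\F_2)$. The left side of~\eqref{eq:main} is then at least $n^{1/p}$, and the expectation on its right side is at most $Dn^{1/q}$. Therefore $D\ge\frac12(1-e^{-2})n^{1/p-1/q}$. For odd $n\ge3$, restrict $f$ to the matrices whose last row and last column vanish. The case $n=1$ is trivial.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given $f:M_n(\F_2)\to L_1$, define the mean displacement of $f$ along a vector $v\in M_n(\F_2)$, and over a nonempty set $A\subseteq M_n(\F_2)$, by
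$$
\rho(v)\eqdef\E\|f(x+v)-f(x)\|_1\qquad\text{and}\qquad\rho(A)\eqdef\frac1{|A|}\sum_{v\in A}\rho(v).
$$

Sharpness is shown by the example of~\cite{NS16}, with the entries of each row reordered. Let $f(x)\in\{0,1\}\subseteq\R$ be the parity of the first column of $x$. Then $\rho=f$, so the left side of~\eqref{eq:main} equals $1$. Conditionally on the set $\{j:k_j\le2\}$, the number of $j$ with $k_j=1$ is odd with probability $\frac12$ if this set is nonempty, and with probability $0$ otherwise. Thus $\E\rho(\sum_je_{jk_j})=\frac12(1-(1-2/n)^n)$, and~\eqref{eq:main} is an equality.

We turn to the inequality itself, for an arbitrary $f$.

\begin{lemma}\label{lem:coset}
For every linear subspace $H\subseteq M_n(\F_2)$ and every $v\in M_n(\F_2)$ we have $\rho(H)\le\rho(v+H)$.
\end{lemma}

\begin{proof}
Since $\|a-b\|_1=\int_0^1\int_\R|\1_{\{a(\omega)>t\}}-\1_{\{b(\omega)>t\}}|\,dt\,d\omega$ for $a,b\in L_1$, it suffices to treat $f=\1_S$, where $S\subseteq M_n(\F_2)$. Let $s(x)$ be the proportion of $x+H$ that lies in $S$. Choose $x$ at random, and then choose independent uniform points of $x+H$ and of $x+v+H$. The first point is uniform in $M_n(\F_2)$, and the difference of the two points is uniform in $v+H$ and independent of the first. So $\rho(v+H)$ is the probability that exactly one of them lies in $S$:
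$$
\rho(v+H)=\E\big[s(x)+s(x+v)-2s(x)s(x+v)\big].
$$
Subtract the case $v=0$. As $x+v$ and $x$ have the same distribution,
\[
\rho(v+H)-\rho(H)=\E\big[(s(x+v)-s(x))^2\big]\ge0.\qedhere
\]
\end{proof}

We write $\langle v_1,\ldots,v_n\rangle$ for the linear span over $\F_2$. If $\e_1,\ldots,\e_n\in\{0,1\}$ are independent fair bits, then $\sum_j\e_jv_j$ is uniform on this span, even if the $v_j$ are linearly dependent. In particular, for every subspace $H$ and all vectors $v,w$,
\begin{equation}\label{eq:half}
2\rho\big(v+H+\langle w\rangle\big)=\rho(v+H)+\rho(v+w+H).
\end{equation}

\begin{proof}[Proof of~\eqref{eq:main}]
Put $m=n/2$ and split each row into pairs:
$$
r_j=u_{j1}+\ldots+u_{jm},\qquad\text{where}\quad u_{ji}\eqdef e_{j,2i-1}+e_{j,2i}.
$$
Let $i_1,\ldots,i_n\in\{1,\ldots,m\}$ be independent and uniform, and let $J=\{j:i_j=1\}$. Define $U_j=u_{ji_j}$. Define $V_j=r_j$ if $j\in J$, and $V_j=0$ otherwise. We claim that
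\begin{equation}\label{eq:chain}
\E\rho\Big(\sum_{j=1}^ne_{jk_j}\Big)\stackrel{\mathrm{(a)}}{\ge}\E\rho\big(\langle U_1,\ldots,U_n\rangle\big)\stackrel{\mathrm{(b)}}{\ge}\E\rho\big(\langle V_1,\ldots,V_n\rangle\big)\stackrel{\mathrm{(c)}}{\ge}\frac{\Pr[J\ne\emptyset]}{2}\cdot\frac1n\sum_{j=1}^n\rho(r_j).
\end{equation}
Since $\Pr[J\ne\emptyset]=1-(1-2/n)^n$, this gives~\eqref{eq:main}.

\smallskip
(a) Realize $k_j$ as $2i_j-1+\e_j$, where $\e_1,\ldots,\e_n$ are fresh independent fair bits. Then $e_{jk_j}=e_{j,2i_j-1}+\e_jU_j$. So, conditionally on $i_1,\ldots,i_n$, the vector $\sum_je_{jk_j}$ is uniform on a coset of $\langle U_1,\ldots,U_n\rangle$, and Lemma~\ref{lem:coset} applies.

\smallskip
(b) For any subspace $H$, the function $\delta(v)\eqdef\rho(v+H)-\rho(H)$ is subadditive. Indeed, if $K=H+\langle v+w\rangle$, then by~\eqref{eq:half} and Lemma~\ref{lem:coset},
\begin{equation}\label{eq:subadd}
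\delta(v)+\delta(w)-\delta(v+w)=2\rho(v+K)-2\rho(K)\ge0.
\end{equation}
Now replace $U_j$ by $V_j$ for $j=1,\ldots,n$ in turn. At step $j$, condition on all the indices other than $i_j$. This fixes the span $H=\langle V_1,\ldots,V_{j-1},U_{j+1},\ldots,U_n\rangle$ of the other vectors, and for this $H$,
$$
\E\delta(U_j)=\frac1m\sum_{i=1}^m\delta(u_{ji})\ge\frac1m\delta(r_j)=\E\delta(V_j).
$$
Since $\rho(H+\langle w\rangle)=\rho(H)+\frac12\delta(w)$ by~\eqref{eq:half}, the replacement does not increase the expectation.

\smallskip
(c) If $v$ belongs to a subspace $H$, then averaging the triangle inequality $\rho(v)\le\rho(h)+\rho(v+h)$ over $h\in H$ gives $\rho(v)\le2\rho(H)$. Hence $\rho(\langle V_1,\ldots,V_n\rangle)\ge\frac12\rho(r_j)$ for every $j\in J$. Conditionally on $J\neq\emptyset$, apply this to a uniformly random element $j$ of $J$. By symmetry this $j$ is uniform on $\n$, and (c) follows.
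\end{proof}

\begin{remark}\label{rem:iso}
For $f=\1_S$, inequality~\eqref{eq:main} is the isoperimetric inequality
$$
\sum_{j=1}^n\big|\{x\in S:x+r_j\notin S\}\big|\le\frac{2n}{n^n-(n-2)^n}\sum_{k\in\n^n}\Big|\Big\{x\in S:x+\sum_{j=1}^ne_{jk_j}\notin S\Big\}\Big|.
$$
Finding a direct combinatorial proof of it was suggested in~\cite[Section~2]{NS16}. The argument above is such a proof, since it only counts pairs of points that $S$ separates.
\end{remark}

\begin{remark}
It is also shown in~\cite{NS16} that~\eqref{eq:main} holds for $f:M_n(\F_2)\to L_p$ and $p\in(0,2]$, with $\|\cdot\|_p^p$ in place of $\|\cdot\|_1$. Our proof gives this too. Redefine $\rho(v)=\E\|f(x+v)-f(x)\|_p^p$. The triangle inequality for $\rho$ used in (c) is the case $H=\{0\}$ of~\eqref{eq:subadd}, so only Lemma~\ref{lem:coset} needs checking. For $g:M_n(\F_2)\to\mathbb C$, put $\rho_g(v)=\E|g(x+v)-g(x)|^2$ and let $s(x)$ be the mean of $g$ on $x+H$. The two random points in the proof of the lemma give $\rho_g(v+H)=2\E|g(x)|^2-2\operatorname{Re}\E[s(x+v)\overline{s(x)}]$, whence
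$$
\rho_g(v+H)-\rho_g(H)=\E|s(x+v)-s(x)|^2\ge0.
$$
Integration over $(0,1)$ yields the lemma for $p=2$. For $p<2$, integrate also the classical identity
$$
|a-b|^p=\kappa_p\int_0^\infty\big|e^{\mathrm ita}-e^{\mathrm itb}\big|^2\frac{dt}{t^{1+p}}\qquad(a,b\in\R),
$$
which holds with some $\kappa_p>0$ by a change of variable.
\end{remark}

\begin{remark}
The parity of $n$ was used only to form the pairs. Steps (b) and (c) apply to any decomposition $r_j=u_{j1}+\ldots+u_{jm}$. Taking $m=n$ and $u_{ji}=e_{ji}$, we obtain for every $n\in\N$ that
$$
\frac1n\sum_{j=1}^n\rho(r_j)\le\frac{2}{1-\left(1-\frac1n\right)^n}\,\E\rho\Big(\sum_{j=1}^n\e_je_{jk_j}\Big),
$$
where $\e_1,\ldots,\e_n$ are fair bits, independent of each other and of $k_1,\ldots,k_n$. This is the variant without a parity restriction that is proved in~\cite[Section~2]{NS16} by a second Fourier computation.
\end{remark}

\section{Embeddings}\label{sec:embeddings}

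It remains to recall from~\cite{NS16} the upper bounds in Theorems~\ref{thm:pyth} and~\ref{thm:pq}. The metric $d_{1,1}$ is the Hamming metric on $M_n(\F_2)$, which is induced by $\ell_1^{n^2}$, and $d_{p,p}=d_{1,1}^{1/p}$. For $p<q$, H\"older's inequality therefore gives
$$
d_{p,q}\le d_{1,1}^{1/p}\le n^{\frac1p-\frac1q}d_{p,q}.
$$
When $p=1$ this says that the inclusion into $\ell_1^{n^2}$ has distortion at most $n^{1-1/q}$, which completes the proof of Theorem~\ref{thm:pyth}. When $p>1$, we use in addition the theorem of Bretagnolle, Dacunha-Castelle and Krivine~\cite{BDK65} that $(L_1,\|a-b\|_1^\alpha)$ embeds isometrically into $L_1$ for each $\alpha\in(0,1]$. Taking $\alpha=1/p$ completes the proof of Theorem~\ref{thm:pq}.

\end{document}
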